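\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vf}{\varphi}
\newcommand{\hmu}{\mathrm h_\mu(\cS)}
\newcommand{\Hmu}{\mathrm H_\mu}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[A short proof of dimensional exactness]{A short proof of dimensional exactness for random countable iterated function systems with overlaps}
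\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihailescu and Urba\'nski proved that, for a random countable conformal iterated function system with arbitrary overlaps, the fiberwise projections of an ergodic measure with finite fiber entropy are exact dimensional, with dimension equal to the random projectional entropy divided by the Lyapunov exponent. We give a short proof of this theorem which applies the dynamics only once and uses no ergodic theorem. We compare the extreme values of the density ratio $\nu(B(x,r))/r^\alpha$ at a point and at its shift, and then apply Fatou's lemma. Infinite Lyapunov exponents are allowed, and the same argument gives the pointwise dimension for non-ergodic measures.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{pointwise dimension} of a finite Borel measure $\nu$ on $\R^q$ at a point $x$ is
\begin{equation}\label{dim}
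d_\nu(x):=\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r},
\end{equation}
provided the limit exists. One calls $\nu$ \textit{exact dimensional} when $d_\nu$ exists and is constant $\nu$-almost everywhere. The Hausdorff and packing dimensions of $\nu$ are then both equal to that constant.

For hyperbolic ergodic measures of diffeomorphisms this property was established by Young \cite{Y} on surfaces, and by Barreira, Pesin and Schmeling \cite{BPS}, building on Ledrappier and Young \cite{LY}, in all dimensions. For finite conformal iterated function systems (IFS) with \textit{overlaps} it is a theorem of Feng and Hu \cite{FH}. Mihailescu and Urba\'nski \cite[Theorem 3.13]{MU} extended that theorem to systems which are \textit{random} and have a \textit{countable} alphabet. They showed that if $\mu$ is ergodic and has finite fiber entropy, then almost every one of its projections $\nu_\la$ is exact dimensional, with
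\begin{equation}\label{formula}
d_{\nu_\la}=\hmu/\chi_\mu .
\end{equation}
Here $\hmu$ is the random projectional entropy and $\chi_\mu$ is the Lyapunov exponent.

The proofs in \cite{FH} and \cite{MU} start from a comparison between the measure of a ball and the measure of its preimage under one generator. They iterate this comparison $n$ times, with a distortion factor $K^{\pm n}$. The terms of the resulting telescoping sum depend on $n$, so they are averaged by Maker's ergodic theorem \cite{Mak}. Birkhoff's theorem is applied to the remainder term and to the derivatives. One then interpolates between consecutive radii and lets $K\to1$. Variants of this scheme are used for random self-similar measures \cite{FJ}, Furstenberg measures \cite{HS} and affine systems \cite{F}, and in the recent papers \cite{Mu} and \cite{N}.

\medskip

Our \textbf{main result} is a proof of \eqref{formula}, given in Theorem \ref{main}, in which \textit{all of the steps after the first comparison disappear}. The idea is to study the extreme values of the density ratio over all radii, instead of following a sequence of radii along an orbit. Let $T$ be the skew shift and $\pi$ the coding map, fix an exponent $\alpha$, and put
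$$
u_\delta(z)=\sup_{\delta\le r\le1}\ \log\frac{r^\alpha}{\nu_\la(B(\pi z,r))},\qquad z=(\la,\om).
$$
Since $T$ preserves $\mu$, the difference $u_\delta-u_\delta\circ T$ has integral zero. If $u_\delta\to\infty$ as $\delta\to 0$, the supremum is approached only at small radii. There the one-step comparison bounds this difference, in the limit, by a function with integral $\hmu-\alpha\chi_\mu$. By Fatou's lemma this is impossible for $\alpha>\hmu/\chi_\mu$, which gives the upper bound in \eqref{formula}. Changing the sign gives the lower bound.

Two classical facts are quoted in the proof, namely Besicovitch's differentiation theorem and the corresponding maximal inequality. Both are also needed in \cite{FH} and \cite{MU}. Lemmas \ref{density} and \ref{step} are versions of the preparatory lemmas of those papers (\cite[Proposition 3.5]{FH}, \cite[Lemmas 3.1--3.8]{MU}), and we prove them in full. The new step is Lemma \ref{sup} and its application to the density ratio. That lemma is modelled on Garsia's proof of the maximal ergodic theorem \cite{G}, and on the related proof of Birkhoff's theorem in \cite[Theorem 4.1.2]{KH}, where the supremum is taken over ergodic sums. We do not know of an earlier use of this device for pointwise dimensions.

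Ergodicity of $\mu$ is used in the proof in \cite{MU}, although it is not listed in the statement there. In Section \ref{nonerg} we show that \eqref{formula} can fail without it, and we obtain the formula which holds for all invariant measures of finite fiber entropy.

\section{Random countable IFS with overlaps and projectional entropy.}

We work in the setting of \cite{MU}. Balls $B(x,r)$ are closed, and $\underline d_\nu(x)$, $\overline d_\nu(x)$ stand for the lower and upper limits in \eqref{dim}. Let $X=\overline{\Int X}\subset\R^q$ be compact and connected, let $W\supset X$ be bounded, open and connected, and let $E$ be a finite or countably infinite set. After rescaling we may assume that $\diam X=1$.

\begin{defin}
A \textit{random countable conformal IFS} $\cS$ consists of an invertible ergodic measure-preserving map $\theta$ of a complete probability space $(\La,m)$, and of injective conformal maps $\vf_i^\la:W\to W$, for $i\in E$ and $\la\in\La$, called \textit{generators}. Each generator sends $X$ into $X$ and is $s$-Lipschitz there, for one fixed $s<1$. The maps $\la\mapsto\vf_i^\la(x)$, $x\in X$, are measurable.
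\end{defin}

No separation of the sets $\vf_i^\la(X)$ is required. Of the Bounded Distortion Property we need only the following part.

\begin{property}[BDP]\label{bdp}
There are $K_0\ge1$ and $0<R\le\min\{1,\frac12\dist(X,\R^q\setminus W)\}$ such that $K_0^{-1}\le|\vf'(y)|/|\vf'(x)|\le K_0$ for every generator $\vf$, all $x\in X$ and all $y\in B(x,R)$.
\end{property}

With $K:=K_0/R$, it follows that every generator satisfies
\begin{equation}\label{lip}
K^{-1}|\vf'(x)|\le\frac{|\vf(y)-\vf(x)|}{|y-x|}\le s\qquad(x,y\in X,\ x\ne y).
\end{equation}
Indeed, let $U$ be the open ball about $x$ of radius $R|y-x|$. By injectivity $\vf(y)\notin\vf(U)$. So an initial piece of the segment from $\vf(x)$ to $\vf(y)$ is the image of a path in $\overline U$ joining $x$ to $\partial U$, and along this path $|\vf'|\ge|\vf'(x)|/K_0$.

\begin{rem}
Only the upper bound of Property \ref{bdp} is displayed in \cite{MU}, and it too suffices for \eqref{lip}. If $q=1$, the path above lies in the interval $X$, where the lower bound follows by exchanging the two points. If $q\ge2$, the lower bound is automatic, by Koebe's distortion theorem for $q=2$ and Liouville's theorem for $q\ge3$.
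\end{rem}

Let $\sigma$ be the shift on the space $E^\infty$ of sequences $\om=(\om_1,\om_2,\dots)$, and let $[i]=\{\om:\om_1=i\}$. Put $\Om=\La\times E^\infty$ and $T=\theta\times\sigma$. The letter $z$ always denotes a point $(\la,\om)\in\Om$. The coding map
$$
\pi(z)=\pi_\la(\om):=\lim_{n\to\infty}\vf_{\om_1}^\la\circ\vf_{\om_2}^{\theta\la}\circ\dots\circ\vf_{\om_n}^{\theta^{n-1}\la}(x)
$$
is measurable and does not depend on $x\in X$. Writing $\pi T$ for $\pi\circ T$, we have
\begin{equation}\label{code}
\pi(z)=\vf_{\om_1}^\la(\pi Tz).
\end{equation}

Let $\mu$ be a $T$-invariant probability measure on $\Om$ with marginal $m$ on $\La$, and let $(\mu_\la)$ be its disintegration into measures on $E^\infty$. As $\theta$ is invertible, invariance means that
\begin{equation}\label{inv}
\mu_\la\circ\sigma^{-1}=\mu_{\theta\la}\quad\text{for $m$-a.e. }\la .
\end{equation}
The \textit{projections} of $\mu$ are the measures $\nu_\la:=\mu_\la\circ\pi_\la^{-1}$ on $X$. Let $\xi$ be the partition of $\Om$ according to $\om_1$. We assume from now on that the \textit{fiber entropy} of $\xi$ is finite:
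\begin{equation}\label{fin}
\Hmu(\xi\mid\la)=\int-\log\mu_\la([\om_1])\,d\mu(z)<\infty .
\end{equation}
This is the entropy hypothesis of \cite{MU}. For a measurable map $Y:\Om\to\R^q$, denote by
$$
I_Y:=-\sum_{i\in E}\mathbf 1_{\{\om_1=i\}}\log\mu(\om_1=i\mid\la,Y)
$$
the information function of $\xi$ given $\la$ and $Y$. Its integral is $\Hmu(\xi\mid\la,Y)\le\Hmu(\xi\mid\la)$.

\begin{defin}
Put $f:=I_{\pi T}-I_\pi$ and $\ell(z):=-\log|(\vf_{\om_1}^\la)'(\pi Tz)|$. The \textit{random projectional entropy} and the \textit{Lyapunov exponent} of $\mu$ are
$$
\hmu:=\Hmu(\xi\mid\la,\pi T)-\Hmu(\xi\mid\la,\pi)=\int f\,d\mu,\qquad \chi_\mu:=\int\ell\,d\mu .
$$
\end{defin}

Thus $f\in L^1(\mu)$. Since $\ell\ge\log(1/s)$, we have $0<\chi_\mu\le\infty$. When $\chi_\mu=\infty$, the quotient $\hmu/\chi_\mu$ is read as $0$.

\section{Pointwise dimension of the projected measures.}

We use two consequences of Besicovitch's covering theorem \cite[Theorems 2.12 and 2.19]{Mat}. If $\beta\le\eta$ are finite Borel measures on $\R^q$, then
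\begin{gather}
\lim_{r\to0}\frac{\beta(B(x,r))}{\eta(B(x,r))}=\frac{d\beta}{d\eta}(x)\quad\text{for $\eta$-a.e. }x,\label{B1}\\
\beta\Big\{x:\ \sup_{r>0}\frac{\eta(B(x,r))}{\beta(B(x,r))}>t\Big\}\le\frac{C_q\,\eta(\R^q)}{t}\quad\text{for all }t>0,\label{B2}
\end{gather}
where $C_q$ depends only on $q$. For a measurable map $Y:\Om\to\R^q$ let
$$
B_Y(z,r):=\{\tau\in E^\infty:|Y(\la,\tau)-Y(z)|\le r\},
$$
and define the non-negative functions
$$
I_Y(z,r):=-\log\frac{\mu_\la([\om_1]\cap B_Y(z,r))}{\mu_\la(B_Y(z,r))},\qquad
D(z,r):=-\log\nu_\la(B(\pi z,r)).
$$
A measure on $\R^q$ is carried by its support, so for $\mu$-a.e.\ $z$ these are finite for all $r>0$. They are measurable in $z$ and right-continuous in $r$. Hence the suprema over $r$ that we integrate below reduce to countable ones, and are measurable.

\begin{lem}\label{density}
We have $\lim_{r\to0}I_Y(z,r)=I_Y(z)$ for $\mu$-a.e.\ $z$, and the function $I_Y^*:=\sup_{r>0}I_Y(\cdot,r)$ is integrable.
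\end{lem}

\begin{proof}
Fix $\la$ and $i\in E$ with $p:=\mu_\la([i])>0$. Let $\eta$ and $\beta$ be the images of $\mu_\la$ and $\mu_\la|_{[i]}$ under $Y(\la,\cdot)$. For $\om\in[i]$ we have $I_Y(z,r)=\log(\eta(B)/\beta(B))$, where $B=B(Y(z),r)$. Since $\frac{d\beta}{d\eta}(Y(z))$ is the conditional probability of $\{\om_1=i\}$ given $\la$ and $Y$, the first assertion is \eqref{B1}. Next, \eqref{B2} with $t=e^a/p$ gives
$$
\mu_\la\{\om\in[i]:I_Y^*(z)+\log p>a\}\le C_q\,p\,e^{-a}.
$$
Sum over $i$ and integrate over $\la$ and over $a>0$. This yields $\int I_Y^*\,d\mu\le\Hmu(\xi\mid\la)+C_q$.
\end{proof}

The next lemma is the comparison between $z$ and $Tz$.

\begin{lem}\label{step}
For $\mu$-a.e.\ $z$ and every $r\in(0,1]$ there are radii $r_-,r_+\in[r,1]$ such that
\begin{equation}\label{radii}
0\le\log\frac{r_\pm}{r}\le\ell(z)+\log K,\qquad\lim_{r\to0}\log\frac{r_\pm}{r}=\ell(z),
\end{equation}
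and
\begin{equation}\label{onestep}
D(Tz,r_+)+I_{\pi T}(z,r_+)\le D(z,r)+I_\pi(z,r)\le D(Tz,r_-)+I_{\pi T}(z,r_-).
\end{equation}
\end{lem}

\begin{proof}
Write $\vf=\vf_{\om_1}^\la$, $x=\pi Tz$ and $\rho=|\vf'(x)|=e^{-\ell(z)}$. Let $a$ and $b$ be the infimum and the supremum of $|\vf(y)-\vf(x)|/|y-x|$ over the points $y\in X$ with $0<|y-x|\le Kr/\rho$. Then $\rho/K\le a\le b\le s$ by \eqref{lip}, and $a,b\to\rho$ as $r\to0$ by conformality. So the radii
$$
r_-:=\min\{1,r/b\},\qquad r_+:=\min\{1,r/a\}
$$
lie in $[r,1]$ and satisfy \eqref{radii}. For $y\in X$ we have
$$
|y-x|\le r_-\ \Longrightarrow\ |\vf(y)-\vf(x)|\le r\ \Longrightarrow\ |y-x|\le r_+ ,
$$
because either premise forces $|y-x|\le Kr/\rho$, and because $\diam X=1$. By \eqref{code}, this means that
$$
[\om_1]\cap B_{\pi T}(z,r_-)\subset[\om_1]\cap B_\pi(z,r)\subset[\om_1]\cap B_{\pi T}(z,r_+).
$$
Now apply $-\log\mu_\la$ to the three sets. By definition $-\log\mu_\la(B_\pi(z,r))=D(z,r)$, and by \eqref{inv} $-\log\mu_\la(B_{\pi T}(z,r_\pm))=D(Tz,r_\pm)$. This gives \eqref{onestep}.
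\end{proof}

The following lemma takes the place of the iteration and of the ergodic theorems. It holds for any map $T$ preserving a finite measure $\mu$.

\begin{lem}\label{sup}
Let $F(z,r)$, $0<r\le1$, be real functions such that $u_\delta:=\sup_{\delta\le r\le1}F(\cdot,r)$ is integrable for each $\delta\in(0,1]$. Suppose that for a.e.\ $z$ and every $r\in(0,1]$ there is $r'\in[r,1]$ with
$$
F(z,r)\le F(Tz,r')+G(z,r),
$$
where $G(z,r)\le G^*(z)$ and $\lim_{r\to0}G(z,r)=g(z)$, with $G^*$ integrable and $g$ measurable. Then the set $A:=\{z:\sup_{0<r\le1}F(z,r)=\infty\}$ is invariant modulo null sets, and
$$
\int_Ag\,d\mu\ge0 .
$$
\end{lem}

\begin{proof}
Since $r'\ge r$, the hypothesis gives
\begin{equation}\label{key}
F(z,r)-u_\delta(Tz)\le G(z,r)\qquad(\delta\le r\le1).
\end{equation}
Hence $u_\delta-u_\delta\circ T\le G^*$. Letting $\delta\to0$, we get $A\subset T^{-1}A$ modulo null sets. As these two sets have the same measure, $A$ is invariant, and so $\int_A(u_\delta-u_\delta\circ T)\,d\mu=0$.

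Take a typical $z\in A$ and $\varepsilon\in(0,1)$. For small $\delta$ we have $u_\delta(z)>u_\varepsilon(z)$, so only radii $r<\varepsilon$ matter in the supremum defining $u_\delta(z)$. Then \eqref{key} gives $u_\delta(z)-u_\delta(Tz)\le\sup_{r<\varepsilon}G(z,r)$. Therefore $\limsup_{\delta\to0}(u_\delta-u_\delta\circ T)\le g$ a.e.\ on $A$. By Fatou's lemma, with the upper bound $G^*$,
\[
0=\limsup_{n\to\infty}\int_A(u_{1/n}-u_{1/n}\circ T)\,d\mu\le\int_Ag\,d\mu.\qedhere
\]
\end{proof}

We can now prove the theorem of Mihailescu and Urba\'nski.

\begin{thm}\label{main}
If $\mu$ is ergodic and $\Hmu(\xi\mid\la)<\infty$, then for $\mu$-a.e.\ $(\la,\om)$,
$$
\lim_{r\to0}\frac{\log\nu_\la\big(B(\pi_\la(\om),r)\big)}{\log r}=\frac{\hmu}{\chi_\mu}.
$$
\end{thm}

\begin{proof}
Fix $\alpha\in\R$ and let
$$
F(z,r):=D(z,r)+\alpha\log r=\log\frac{r^\alpha}{\nu_\la(B(\pi z,r))}.
$$
Split $X$ into finitely many Borel sets $P$ of diameter at most $\delta$. If $\pi z\in P$, then $e^{D(z,\delta)}\le1/\nu_\la(P)$, so $\int e^{D(z,\delta)}d\mu$ is at most the number of these sets. Hence $D(\cdot,\delta)+|\alpha\log\delta|$ is integrable, and it bounds $|F(\cdot,r)|$ for $\delta\le r\le1$.

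In terms of $F$, the inequalities \eqref{onestep} read
$$
F(Tz,r_+)+G_+(z,r)\le F(z,r)\le F(Tz,r_-)+G_-(z,r),
$$
where
$$
G_\pm(z,r):=I_{\pi T}(z,r_\pm)-I_\pi(z,r)-\alpha\log(r_\pm/r).
$$
By Lemma \ref{density} and \eqref{radii}, almost everywhere
\begin{equation}\label{G}
\lim_{r\to0}G_\pm=f-\alpha\ell,\qquad |G_\pm|\le I_{\pi T}^*+I_\pi^*+|\alpha|(\ell+\log K).
\end{equation}

Suppose that $\chi_\mu<\infty$, so that the bound in \eqref{G} is integrable. If $\alpha>\hmu/\chi_\mu$, apply Lemma \ref{sup} to $F$, with $r'=r_-$ and $G=G_-$. The invariant set $A$ cannot have full measure, because $\int(f-\alpha\ell)\,d\mu=\hmu-\alpha\chi_\mu<0$. By ergodicity it is null. So for a.e.\ $z$ there is $c(z)>0$ with $\nu_\la(B(\pi z,r))\ge c(z)r^\alpha$ for all $r\le1$, and thus $\overline d_{\nu_\la}(\pi z)\le\alpha$.

If $\alpha<\hmu/\chi_\mu$, apply Lemma \ref{sup} to $-F$, with $r'=r_+$ and $G=-G_+$. Now $\int(\alpha\ell-f)\,d\mu<0$, so $A$ is again null. Hence $\nu_\la(B(\pi z,r))\le C(z)r^\alpha$ for all $r\le1$, and $\underline d_{\nu_\la}(\pi z)\ge\alpha$ almost everywhere. Letting $\alpha$ run through the rationals, we obtain the formula.

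Finally, suppose that $\chi_\mu=\infty$. For every $\alpha>0$ we have $G_-\le I_{\pi T}^*$ and $\int(f-\alpha\ell)\,d\mu=-\infty$. So the first application of Lemma \ref{sup} still gives $\overline d_{\nu_\la}(\pi z)\le\alpha$ almost everywhere, and the pointwise dimension is $0$.
\end{proof}

The Hausdorff and packing dimensions of an exact dimensional measure on $\R^q$ equal its pointwise dimension \cite[Chapter 10]{Fa}. Hence we also recover \cite[Corollary 3.14]{MU}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, for $m$-a.e.\ $\la$ the measure $\nu_\la$ is exact dimensional, and $\HD(\nu_\la)=\PD(\nu_\la)=\hmu/\chi_\mu$.
\end{cor}

\section{Invariant measures which are not ergodic.}\label{nonerg}

The ergodicity of $\mu$ cannot simply be deleted from Theorem \ref{main}.

\begin{exa}
Let $\La$ be a single point, and take the maps $x/3$ and $(x+2)/3$ on $X=[0,1]$. Let $\mu$ be the average of the $(\frac12,\frac12)$ Bernoulli measure and the point mass at a constant sequence. The projection of $\mu$ has pointwise dimension $0$ on a set of measure $\frac12$, and $\log2/\log3$ on another such set.
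\end{exa}

However, ergodicity was not used in Lemmas \ref{density}--\ref{sup}, and it is enough to apply the last of them on invariant subsets. Let $\hat f$ and $\hat\ell$ be the conditional expectations of $f$ and $\ell$ with respect to the $\sigma$-algebra of $T$-invariant sets. Then $\hat f$ is finite and $0<\hat\ell\le\infty$ almost everywhere. For finite deterministic systems the following formula is in \cite[Theorem 2.8]{FH}.

\begin{thm}
Assume \eqref{fin}, but not the ergodicity of $\mu$ or of $\theta$. Then for $\mu$-a.e.\ $z$ the pointwise dimension $d_{\nu_\la}(\pi z)$ exists and equals $\hat f(z)/\hat\ell(z)$.
\end{thm}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. For rational $\alpha$ and an integer $N$, the set $Z=\{\hat\ell\le N,\ \hat f<\alpha\hat\ell\}$ is invariant and $\ell$ is integrable on it. By \eqref{G}, Lemma \ref{sup} applies to $F$ and the invariant measure $\mu|_Z$. It gives
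$$
0\le\int_{A\cap Z}(f-\alpha\ell)\,d\mu=\int_{A\cap Z}(\hat f-\alpha\hat\ell)\,d\mu,
$$
so $\mu(A\cap Z)=0$. Thus $\overline d_{\nu_\la}(\pi z)\le\alpha$ a.e.\ on $Z$. The same argument for $-F$ gives $\underline d_{\nu_\la}(\pi z)\ge\alpha$ a.e.\ on $\{\hat\ell\le N,\ \hat f>\alpha\hat\ell\}$. Varying $\alpha$ and $N$ proves the formula on $\{\hat\ell<\infty\}$.

On $Z=\{\hat\ell=\infty\}$, take $\alpha>0$ and use the bound $G_-\le I_{\pi T}^*$. The integral of $f-\alpha\ell$ over any invariant subset of $Z$ of positive measure is $-\infty$, so again $\mu(A\cap Z)=0$. Hence the pointwise dimension is $0$ a.e.\ on $Z$.
\end{proof}

\end{document}
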